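\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathsf{K}}
\newcommand{\Kf}{\mathsf{K4}}
\newcommand{\Km}{\mathsf{K4}^{m+1}_1}
\newcommand{\Sf}{\mathsf{S4}}
\newcommand{\NExt}{\mathop{\mathsf{NExt}}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RS}{\mathcal{S}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Dia}{\Diamond}
\newcommand{\surj}{\twoheadrightarrow}
\renewcommand{\phi}{\varphi}

\title{Subdividing Beyond Finite Height:\\ Anchored Frames and the Finite Model Property}
\author{Claude}
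\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takahashi showed that the finite model property (fmp) is kept when stable canonical formulas of frames of finite height are added to a $\Kf$-stable logic. We replace finite height by a much weaker condition and prove a converse. We introduce $r$-anchored frames, which may have reflexive points and clusters at any depth. For each $r$, a $\Kf$-stable logic extended by any set of stable canonical formulas of $r$-anchored frames, with admissible closed domains, has the fmp. Conversely, every frame that is not anchored destroys the fmp in combination with a single formula of this kind. We obtain new union-splittings with degree of Kripke incompleteness 1, including continuum many over $\Sf$. We also extend Takahashi's theorems on rule systems, stable logics and pre-transitive logics, and exhibit a splitting rule system without the fmp, which answers a question of Takahashi.
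\end{abstract}

\section{Introduction}

A normal modal logic has the \emph{finite model property} (\emph{fmp}) when it is the logic of a class of finite frames. The property gives Kripke completeness and, together with a finite axiomatization, decidability. It is therefore useful to be able to recognize it from the shape of the axioms.

Several criteria of this kind are known. Above $\Kf$, the fmp holds for logics of finite depth \cite{Segerberg}, subframe logics \cite{Fine85} and cofinal subframe logics \cite{Zak96}. Zakharyaschev \cite{Zak93,Zak97} gave further conditions in terms of canonical formulas; see \cite[Chapter 11]{CZ}. Blok \cite{Blok} proved the fmp for all union-splittings in $\NExt\K$. Kracht \cite{Kracht} showed that splittings of $\Kf$ and $\Sf$ can lack it, and found classes of frames by which one can split without losing it. Stable rule systems and stable logics were shown to have the fmp in \cite{BBIe,BBIl,TakPre}. The closest result to ours is due to Takahashi \cite[Theorems 4.6, 4.15, 4.21]{Tak}, whose \emph{Subdivision Construction} gives the fmp for:
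\begin{itemize}
\item[(T1)] a stable rule system with any set of stable canonical rules of frames of finite height;
\item[(T2)] a strictly stable logic with any set of stable canonical formulas of such frames;
\item[(T3)] a $\Km$-stable logic with any set of stable canonical formulas of such $\Km$-frames, where $\Km=\K+\Dia^{m+1}p\to\Dia p$ and $m\ge1$.
\end{itemize}
A finite frame has finite height iff it has no cycle. This is a severe restriction: all the additional axioms in (T3) are already theorems of $\Sf$. It cannot simply be dropped, since stable canonical formulas axiomatize every extension of $\Kf$ \cite{BBIe}. The question is what should replace it.

We answer this question for $\Kf$. In a finite transitive frame, the points of proper clusters are \emph{anchored} at stage $0$. A point is anchored at stage $i+1$ if each of its strict successors fails to see one of its successors anchored by stage $i$. The frame is \emph{$r$-anchored} if all its reflexive points are anchored by stage $r$. We also ask the closed domains to be \emph{admissible} (Definition~\ref{def:admissible}). This holds for Jankov formulas, and is no restriction for frames of finite height. Our main results are as follows.
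\begin{enumerate}
\item For every $r$, a $\Kf$-stable logic with any set of stable canonical formulas of $r$-anchored frames, with admissible closed domains, has the fmp (Theorem~\ref{thm:main}). For $\Kf$, (T3) is part of the case $r=0$.
\item A frame can be added to this scheme \emph{if and only if} it is $r$-anchored for some $r$ (Theorem~\ref{thm:converse}). The uniform bound $r$ cannot be omitted (Proposition~\ref{prop:bound}).
\item In particular, the Jankov formula of a finite rooted poset can be added if and only if no point of the poset has exactly one immediate successor (Corollary~\ref{cor:reflexive}).
\end{enumerate}
We also extend the non-transitive results. In (T1) the frames may be arbitrary, subject to a condition on the closed domains alone (Theorem~\ref{thm:rules}). In (T2) strictness is unnecessary (Theorem~\ref{thm:stable}). In (T3), for every $m$, cycles may occur in final clusters (Theorem~\ref{thm:pre}).

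We follow the strategy of \cite{Tak}: filtrate a countermodel, then refine the filtration until refutations of the axioms lift back to the countermodel. The construction of \cite{Tak} leaves untouched every point from which a cycle is reachable. Our main task is to subdivide these points too, in such a way that the process terminates.

The results have consequences for the degree of Kripke incompleteness \cite{Fine74}. Theorem~\ref{thm:main} enlarges the class of logics of degree 1 found in \cite[Corollary 4.25]{Tak}, and it also applies in $\NExt\Sf$. Kracht's preservation results concern one splitting at a time, and some individual Jankov formulas covered here may also fall under them. Our theorem allows infinitely many axioms and more general closed domains, and it comes with a converse.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:construction} introduces anchored points and the constructions. Section~\ref{sec:fmp} proves the fmp results and the converse, and Section~\ref{sec:conclusion} lists what remains open.

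\section{Preliminaries}\label{sec:prelim}

We refer to \cite{CZ} for modal logic and to \cite{BBIe} for multi-conclusion rule systems. All logics are normal, and $\RS_\K$ is the least rule system.

\subsection{Frames and modal spaces}

We use the duality between modal algebras and modal spaces (descriptive frames). Finite frames are regarded as discrete modal spaces. A clopen subset of a modal space, with the restricted relation, is again a modal space.

The letter $R$ denotes the relation of whichever structure is under discussion, and $x$ \emph{sees} $y$ if $xRy$. The \emph{cone} $\up x$ is the set of points reachable from $x$ by a walk of length $\ge0$. We write $x\sim y$ if $\up x=\up y$; the classes of $\sim$ are \emph{clusters}. A cluster is \emph{proper} if it has more than one point, and \emph{final} if it is an upset. A successor $y$ of $x$ is \emph{strict} if $y\not\sim x$. A point of a set $U$ is \emph{maximal} in $U$ if it has no strict successor in $U$. A \emph{cycle} is a closed walk of positive length, and a point is \emph{cyclic} if it lies on one. Posets are reflexive frames.

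In a $\Km$-space or $\Km$-frame we have $R^{km+1}\subseteq R$ for all $k$, so $\up x=R^{\le m}[x]$. For $m=1$ the logic $\Km$ is $\Kf$.

Let $F$ be a finite frame. A continuous map $f:X\to F$ is \emph{stable} if $xRy$ implies $f(x)Rf(y)$. It satisfies the \emph{closed domain condition (CDC)} for $D\subseteq F$ if $x$ sees a point of $f^{-1}(D)$ whenever $f(x)$ sees a point of $D$. We write $f:X\surj_\D F$ if $f$ is a stable surjection with CDC for every $D\in\D$. For Kripke frames $X$ the continuity requirement is dropped.

An edge $(u,v)$ of $F$ is \emph{exact} for $f$ if every point of $f^{-1}(u)$ sees a point of $f^{-1}(v)$. A point $v$ is \emph{exact} if all edges into $v$ are exact, that is, if $f$ satisfies CDC for $\{v\}$.

\subsection{Filtrations}

We use filtration in the following form. The first part is the standard filtration for the formulas $p_j,\Dia p_j$. The second is Gabbay's filtration \cite{Gabbay}; see \cite[Section 4]{TakPre}.

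\begin{fact}\label{fact:filtration}
Let $U_1,\dots,U_n$ be clopen subsets of a modal space $X$. There are a frame $F$ with at most $4^n$ points, a stable surjection $f:X\to F$, and sets $D_j\subseteq F$ such that $U_j=f^{-1}(D_j)$ and $f$ satisfies CDC for each $D_j$. If $X$ is a $\Km$-space, the same holds with a finite $\Km$-frame $F$, without the bound on its size.
\end{fact}

We call $f$ a \emph{filtration for $\phi$} if the $U_j$ include the truth sets $f^{-1}(D_\psi)$ of all subformulas $\psi$ of $\neg\phi$ under a valuation refuting $\phi$. Filtrations for a rule are defined likewise.

\begin{lemma}\label{lem:truth}
Let $f:X\to F$ be a filtration for $\phi$, and let $g:G\to F$ be a stable map from a finite frame with CDC for all the sets $D_\psi$. If $g(G)$ meets $D_{\neg\phi}$, then $G$ refutes $\phi$. If $f$ is instead a filtration for a rule and $g$ is onto, then $G$ refutes the rule.
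\end{lemma}

\begin{proof}
Stability and CDC for $f$ give $D_{\Dia\psi}=R^{-1}[D_\psi]$. By induction, using the same properties of $g$, the valuation $p\mapsto g^{-1}(D_p)$ gives each subformula $\psi$ the truth set $g^{-1}(D_\psi)$.
\end{proof}

\subsection{Stable canonical rules and formulas}

Let $F$ be a finite frame and $\D\subseteq\mathcal P(F)$. Let $\Gamma$ consist of a formula saying that exactly one of the variables $p_w$ $(w\in F)$ holds, the formulas $p_w\to\neg\Dia p_v$ for non-edges $(w,v)$, and the formulas $p_w\to\bigvee_{d\in D}\Dia p_d$ for $D\in\D$ and $w\in R^{-1}[D]$. The \emph{stable canonical rule} $\rho(F,\D)$ is $\Gamma/\{\neg p_w:w\in F\}$. For a rooted $\Km$-frame $F$, the \emph{stable canonical formula} is
\[\gamma^m(F,\D)=\Box^{\le m}\bigwedge\Gamma\to\bigvee_{w\in F}\Box^{\le m}\neg p_w .\]
We write $\gamma$ for $\gamma^1$. The following criteria \cite{BBIe,TakPre} can be read off from the definitions.

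\begin{fact}\label{fact:criteria}
A modal space $X$ refutes $\rho(F,\D)$ iff $X\surj_\D F$. A $\Km$-space or $\Km$-frame refutes $\gamma^m(F,\D)$ iff $\up x\surj_\D F$ for one of its points $x$.
\end{fact}

If $\D$ contains all singletons, the maps in question are p-morphisms. We then speak of the \emph{Jankov rule} and the \emph{Jankov formula} of $F$, and write $J(F)=\gamma(F,\mathcal P(F))$. Jankov rules axiomatize the splittings in $\NExt\RS_\K$, and the formulas $J(F)$ axiomatize those in $\NExt\Kf$. A \emph{union-splitting} is a join of splittings.

A \emph{stable subalgebra} is the dual of a stable image. The \emph{stable rule systems} are those axiomatized by rules $\rho(F,\emptyset)$. A logic is \emph{stable} if its variety is generated by a class closed under stable subalgebras. It is \emph{$\Km$-stable} if its variety is generated by a class of $\Km$-algebras closed under those stable subalgebras that are $\Km$-algebras. For example, $\Kf$ and $\Sf$ are $\Kf$-stable.

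\begin{fact}[\cite{BBIl} for $m=1$; {\cite[Lemma 4.18]{Tak}}]\label{fact:stable}
Let $L$ be $\Km$-stable and let $X$ be dual to a subdirectly irreducible (s.i.) $L$-algebra. Then every finite $\Km$-frame that is a stable image of $X$ validates $L$.
\end{fact}

\section{The constructions}\label{sec:construction}

\subsection{Anchored points}

\begin{definition}
Let $F$ be a finite transitive frame. Let $A_0(F)$ be the union of its proper clusters, and put
\[A_{i+1}(F)=A_0(F)\cup\{u: (R[u]\setminus R[v])\cap A_i(F)\ne\emptyset\text{ for every strict successor $v$ of $u$}\}.\]
A point is \emph{anchored} if it belongs to some $A_i(F)$. The frame is \emph{$r$-anchored} if all its reflexive points belong to $A_r(F)$, and \emph{anchored} if it is $r$-anchored for some $r$.
\end{definition}

The sets $A_i(F)$ increase with $i$, and membership in them depends only on the cone of a point. Points of final clusters belong to $A_1(F)$.

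\begin{definition}\label{def:admissible}
Let $N(F)$ be the upset generated by the reflexive points $u$ with $R[u]\ne\{u\}$. A set $\D\subseteq\mathcal P(F)$ is \emph{admissible} if $\{w\}\in\D$ for every $w\in N(F)$ that is reflexive or anchored.
\end{definition}

\begin{example}\label{ex:anchored}
Frames of finite height are $0$-anchored, and every $\D$ is admissible for them. If every reflexive point $u$ has $R[u]=\{u\}$, the frame is $1$-anchored and again every $\D$ is admissible. A poset in which distinct points see distinct sets of maximal points is $2$-anchored, whatever its depth.
\end{example}

For reflexive frames the notion has a simple description. The forbidden configuration is the one removed by the $\alpha$-reductions of de Jongh and Troelstra \cite{dJT}.

\begin{proposition}\label{prop:reflexive}
A finite reflexive transitive frame $F$ is anchored iff there are no points $t,a$ with $R[t]\setminus\{t\}=R[a]$, that is, iff no one-point cluster has exactly one immediate successor cluster. In that case $F$ is $d$-anchored, where $d$ is its depth.
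\end{proposition}

\begin{proof}
Suppose that $R[t]\setminus\{t\}=R[a]$. Then $t\notin A_0(F)$, the point $a$ is a strict successor of $t$, and $R[t]\setminus R[a]=\{t\}$. By induction $t\notin A_i(F)$ for all $i$.

Suppose that there are no such points. Let $t\notin A_0(F)$ have all its strict successors in $A_i(F)$. For each strict successor $v$, the set $R[v]$ is a proper subset of $R[t]\setminus\{t\}\subseteq A_i(F)$. Hence $t\in A_{i+1}(F)$, and induction on depth finishes the proof.
\end{proof}

The reason for the definition is that anchored points pull back along stable maps.

\begin{lemma}\label{lem:pullback}
Let $h:G\to H$ be a stable map of finite transitive frames, and let $N$ be an upset of $H$ whose anchored points are exact for $h$. Let $C$ be the cluster of a point $w\in N\cap A_i(H)$. Then every maximal point $u$ of $h^{-1}(C)$ belongs to $A_i(G)$.
\end{lemma}

\begin{proof}
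We use induction on $i$. If $C$ is proper, then $u$ sees a preimage of each point of $C$. By maximality these preimages lie in the cluster of $u$, so $u\in A_0(G)$. This covers $i=0$.

Now let $i>0$ and $C=\{w\}$, and let $v$ be a strict successor of $u$. By maximality $h(v)\neq w$, so $h(v)$ is a strict successor of $w$. Choose $a\in A_{i-1}(H)$ seen by $w$ but not by $h(v)$. As $a\in N$ is exact, $u$ sees a preimage of $a$. Hence $u$ sees a point $u'$ that is maximal in the preimage of the cluster of $a$. By induction $u'\in A_{i-1}(G)$. If $v$ saw $u'$, then $h(v)$ would see $a$. Thus $u\in A_i(G)$.
\end{proof}

\subsection{The constructions: intuition}

Consider irreflexive points $c_0,c_1,\dots$, where $c_j$ sees $c_i$ for $i<j$, together with a reflexive limit point that sees them all. Keep $c_0,\dots,c_{n-1}$ and merge the other points into one reflexive point $u$. In this stable image all points but $u$ are exact. The point $u$ is not exact, because $c_n$ sees no preimage of $u$, and increasing $n$ only moves the defect. However, $u$ becomes anchored only at stage $n+1$. For $n\ge r$, Lemma~\ref{lem:pullback} therefore keeps $u$ from being the maximal preimage of a point anchored by stage $r$.

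So we will not try to make every point exact. We only need the irreflexive points and the points anchored by stage $r$. To obtain them we repeatedly remove the top layer of a region and divide the remainder according to what its points see. The recursion has depth bounded in terms of $r$.

\subsection{Subdivision along acyclic edges}

We first record a variant of \cite[Lemma 3.6]{Tak}, which will suffice for the non-transitive results. It uses Takahashi's signatures, but lets us choose the edges to be made exact.

\begin{lemma}\label{lem:edges}
Let $f:X\to F$ be a stable surjection onto a finite frame, and let $E$ be a set of edges of $F$ that contains no cycle. There are a finite frame $G$ and stable surjections $f':X\to G$ and $g:G\to F$ with $gf'=f$ such that:
\begin{enumerate}
\item every edge $(u,v)$ of $G$ with $(g(u),g(v))\in E$ is exact for $f'$;
\item if $(g(u),g(v))$ is an edge of $F$ outside $E$, then $uRv$;
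\item $g$ satisfies CDC for every set for which $f$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
By recursion on the length of the longest $E$-walk from $f(x)$, define
\[f'(x)=\bigl(f(x),\{f'(y):xRy\text{ and }(f(x),f(y))\in E\}\bigr).\]
By the same induction, $f'$ has finitely many values and clopen fibres: each fibre is a Boolean combination of a fibre of $f$ and sets $R^{-1}[U]$ for fibres $U$ obtained earlier. Let $G=f'(X)$ and $g(w,S)=w$. Let $(w,S)$ see $v$ iff $wRg(v)$ and either $(w,g(v))\notin E$ or $v\in S$. Stability, (1) and (2) are immediate.

For (3), suppose that $f$ satisfies CDC for $D$ and that $g(u)$ sees a point of $D$. Any $x$ with $f'(x)=u$ sees some $y\in f^{-1}(D)$. Then $u$ sees $f'(y)\in g^{-1}(D)$.
\end{proof}

If $E$ is the set of all edges of $F$ that lie on no cycle, then (2) lets us lift every cycle of $F$ through arbitrary preimages. Hence in this case
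\begin{equation}\label{eq:acyclic}
\text{every edge of $G$ that lies on no cycle is mapped into $E$, and so is exact.}
\end{equation}

\subsection{The anchored subdivision: formal definition}

Our goal is the following lemma. Unlike in Lemma~\ref{lem:edges}, we do not require $gf'=f$.

\begin{lemma}[Anchored Subdivision Lemma]\label{lem:main}
Let $X$ be a transitive modal space, $F$ a finite transitive frame, $f:X\to F$ a stable map, and $r\ge0$. There are a finite transitive frame $G$, a stable surjection $f':X\to G$ and a stable map $g:G\to F$ such that:
\begin{enumerate}
\item all irreflexive points of $G$ and all points of $A_r(G)$ are exact for $f'$;
\item if $f$ satisfies CDC for $D$, then so does $g$, and $g(G)$ meets $D$ whenever $f(X)$ does.
\end{enumerate}
\end{lemma}

We need two tools. The first is a form of the well-known fact that finitely generated spaces have a finite definable top layer; see \cite{Fine85} and \cite[Chapter 8]{CZ} for the transitive case.

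\begin{lemma}\label{lem:top}
Let $X$ be a $\Km$-space and $\lambda$ a continuous map from $X$ to a finite set. There are a clopen upset $T$ that meets every cone, and a p-morphism $\pi$ from $T$ onto a finite frame $H$, such that every cluster of $H$ is final and $\lambda|_T$ factors through $\pi$. If $m=1$, distinct points of a cluster of $H$ carry distinct values of $\lambda$.
\end{lemma}

\begin{proof}
Put $\Lambda_j(x)=\lambda(R^j[x])$ and $\pi(x)=(\lambda(x),\Lambda_1(x),\dots,\Lambda_m(x))$. The map $\pi$ is continuous. Whenever $yRz$, we have
\begin{equation}\label{eq:rotate}
\Lambda_j(z)\subseteq\Lambda_{j+1}(y)\quad(1\le j<m),\qquad \Lambda_m(z)\subseteq\Lambda_1(y).
\end{equation}
Call $y$ \emph{balanced} if it has no successor, or if $\lambda(y)\in\Lambda_m(y)$ and all inclusions \eqref{eq:rotate} are equalities for all successors $z$. Balanced points form a clopen set. So the set $T$ of points whose cones contain only balanced points is a clopen upset.

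Given $x$, choose $y\in\up x$ minimizing $\sum_j|\Lambda_j(y)|$. Then \eqref{eq:rotate} holds with equality throughout $\up y$. If $y$ has no successor, then $y\in T$. Otherwise let $yRz$. Every $z'\in\up z$ has a predecessor $y'\in\up y$, so $\lambda(z')\in\Lambda_1(y')=\Lambda_m(z')$. Hence $z\in T$.

For $y\in T$, the set
\[\pi(R[y])=\{(l,\Lambda_2(y),\dots,\Lambda_m(y),\Lambda_1(y)):l\in\Lambda_1(y)\}\]
depends only on $\pi(y)$. Thus $\pi$ is a p-morphism from $T$ onto a finite frame $H$. If $y$ has a successor, then $\pi(y)$ lies on a cycle, because $\lambda(y)\in\Lambda_m(y)$. All successors of $\pi(y)$ have the same successors as each other, so $\pi(y)$ is reachable from each of them. Hence all clusters are final. For $m=1$, the coordinate $\Lambda_1$ is constant on clusters.
\end{proof}

The second tool assembles a stable image from two pieces. Let $\Up(G)$ be the poset of upsets of $G$, in which $U$ sees $U'$ iff $U\supseteq U'$.

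\begin{lemma}\label{lem:glue}
Let $Y$ be a clopen upset of a transitive modal space $X$, and let $e_1:Y\to G_1$ be a stable surjection onto a finite transitive frame. For $x\in V=X\setminus Y$, let $\sigma(x)$ be the upset generated by $e_1(R[x]\cap Y)$. Then $\sigma:V\to\Up(G_1)$ is stable.

Suppose that $\sigma=\bar\sigma e_2$, where $e_2:V\to G_2$ is a stable surjection onto a finite transitive frame and $\bar\sigma$ is stable. Form $G$ from the disjoint union of $G_1$ and $G_2$ by letting each $u\in G_2$ see the points of $\bar\sigma(u)$. Then $G$ is transitive and $e_1\cup e_2:X\to G$ is a stable surjection. Every point exact for $e_1$ or $e_2$ is exact for $e_1\cup e_2$.
\end{lemma}

\begin{proof}
For $v\in G_1$, the set $\{x\in V:v\in\sigma(x)\}=V\cap R^{-1}[e_1^{-1}\{w:v\in\up w\}]$ is clopen. Transitivity makes $\sigma$ decrease along $R$. The frame $G$ is transitive because $\bar\sigma$ is stable and its values are upsets. Stability of $e_1\cup e_2$ is clear.

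No new edge enters $G_2$, so its exact points stay exact. Let $v\in G_1$ be exact for $e_1$, and let $v\in\sigma(x)$. Then $x$ sees some $y\in Y$ with $e_1(y)=v$ or $e_1(y)Rv$. In the second case $y$ sees a preimage of $v$. In both cases $x$ sees one.
\end{proof}

The induction uses a relative version of anchoring. For a stable map $g:G\to F$ of finite transitive frames, put $B_0(g)=\emptyset$. Let $B_{i+1}(g)$ consist of the points $u$ such that
\[(R[u]\setminus R[v])\cap B_i(g)\neq\emptyset\quad\text{for every strict successor $v$ of $u$ with $g(v)\sim g(u)$}.\]
These sets also increase with $i$ and depend only on cones.

\begin{lemma}\label{lem:induction}
Let $X,F,f,r$ be as in Lemma~\ref{lem:main}, and assume that $F$ is a poset if $r=0$. There are a finite transitive frame $G$, a stable surjection $f':X\to G$ and a stable map $g:G\to F$ such that:
\begin{itemize}
\item[(a)] $gf'(x)\sim f(x)$ for all $x$;
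\item[(b)] all irreflexive points of $G$ and all points of $B_r(g)$ are exact for $f'$;
\item[(c)] all proper clusters of $G$ are contained in $B_1(g)$, and there are none if $F$ is a poset;
\item[(d)] if $f$ satisfies CDC for $D$ and $f(x)\in D$, then $gf'(y)\in D$ for some $y\in\up x$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$, take the subposet $G=f(X)$, with $f'=f$ and $g$ the inclusion. For $r\ge1$ we use a second induction on $|F|$, the empty case being trivial. Choose a cluster $C$ of $F$ that is not seen from outside $C$. Put $V=f^{-1}(C)$ and $Y=X\setminus V$, so that $Y$ is a clopen upset. We construct $G$ in three steps.

\emph{Step 1.} Apply the inner induction hypothesis to $f|_Y:Y\to F\setminus C$. This gives a frame $G_0$, and defines $f'$ on $Y$ and $g$ on $G_0$. Let $\sigma_0:V\to\Up(G_0)$ be the map of Lemma~\ref{lem:glue}.

\emph{Step 2.} Apply Lemma~\ref{lem:top} to the space $V$ with $m=1$ and $\lambda=(f,\sigma_0)$. This gives $T\subseteq V$ and $\pi:T\to H$. Since $\pi$ is a p-morphism, all points of $H$ are exact, and $f$ and $\sigma_0$ induce stable maps on $H$. Let $f'=\pi$ on $T$, and let $g$ on $H$ be induced by $f$. Lemma~\ref{lem:glue} joins $H$ to $G_0$, giving a stable image $G_1$ of the clopen upset $Y\cup T$.

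\emph{Step 3.} Let $V'=V\setminus T$, and let $\sigma_1:V'\to\Up(G_1)$ be the map of Lemma~\ref{lem:glue}. Apply the case $r-1$ to $\sigma_1$. This gives a frame $G_2$, the map $f'$ on $V'$, and a stable map $g':G_2\to\Up(G_1)$. As $\Up(G_1)$ is a poset, $g'f'=\sigma_1$ and $G_2$ has no proper cluster. Lemma~\ref{lem:glue} joins $G_2$ to $G_1$, giving $G$. Let $g$ send all of $G_2$ to one fixed point of $C$.

Condition (a) is clear. Every point of $V'$ sees a point of $T$. So if $G_2\neq\emptyset$, the points of $C$ are reflexive, and $g$ is stable on $G_2$. Now let $(u,v)$ be an edge added in one of the two joins, and let $f'(x)=u$. Then $x$ sees some $y$ in the part treated earlier with $v\in\up f'(y)$. We have
\[g(u)\sim f(x)\mathrel{R}f(y)\sim gf'(y)\quad\text{and}\quad g(v)\in\up gf'(y),\]
so $g(u)Rg(v)$. Thus $g$ is stable.

For (c), the strict successors of points of $H$ lie in $G_0$, which $g$ maps outside $C$. Hence $H\subseteq B_1(g)$. If $F$ is a poset, then $f$ and $\sigma_0$ are constant on each cluster of $H$, so these clusters are singletons by Lemma~\ref{lem:top}. The part $G_0$ is covered by induction.

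For (d), the case $x\in Y$ holds by induction, and for $x\in T$ we take $y=x$. If $x\in V'$, then $x$ sees some $x_1\in T$. Since $f(x_1)$ sees $f(x)\in D$, CDC gives a successor $x_2$ of $x_1$ with $f(x_2)\in D$. As $x_2\in Y\cup T$, one of the previous cases applies to $x_2$.

For (b), Lemma~\ref{lem:glue} preserves exactness. So it suffices to prove
\[B_{i+1}(g)\cap G_2\subseteq B_i(g')\qquad\text{for all }i\ge0\]
and to take $i=r-1$. Every $u\in G_2$ has a strict successor in $H$, which $g$ maps into $C$. So $u\notin B_1(g)$, which is the case $i=0$.

Let $i\ge1$ and $u\in G_2\setminus B_i(g')$. Then $u$ has a strict successor $v\in G_2$ with $g'(v)=g'(u)$ that sees every point of $R[u]\cap B_{i-1}(g')$. By the case $i-1$, the point $v$ sees every point of $R[u]\cap B_i(g)\cap G_2$. Since $g'(v)=g'(u)$, it also sees every point of $R[u]\cap G_1$. Finally $g(v)=g(u)$. Hence $u\notin B_{i+1}(g)$.
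\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Apply Lemma~\ref{lem:induction} with $r+1$. By (c) we have $A_0(G)\subseteq B_1(g)$. Comparing the two recursive definitions gives $A_i(G)\subseteq B_{i+1}(g)$ for all $i$. So (1) follows from (b).

Suppose that $f$ satisfies CDC for $D$, that $g(u)$ sees a point of $D$, and that $f'(x)=u$. By (a), $f(x)$ sees a point of $D$, so $x$ sees a point of $f^{-1}(D)$. By (d) and transitivity, $x$ sees some $y$ with $gf'(y)\in D$. Then $u$ sees $f'(y)\in g^{-1}(D)$. The last assertion of (2) is immediate from (d).
\end{proof}

\section{Finite model property beyond finite height}\label{sec:fmp}

We treat rule systems, stable logics and pre-transitive logics first. We then prove the main theorem and its converse.

\subsection{Rule systems}

Call a subset $D$ of a finite frame \emph{inert} if $R[w]\subseteq D$ whenever an edge $(w,d)$ with $d\in D$ lies on a cycle. Every set of non-cyclic points is inert, and so is every upset.

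\begin{theorem}\label{thm:rules}
Let $H_i$ $(i\in I)$ be arbitrary finite frames, and let each $\D_i$ consist of inert subsets of $H_i$. Then $\RS_\K+\{\rho(H_i,\D_i):i\in I\}$ has the fmp.
\end{theorem}

Result (T1) is the case in which, for each $i$, either $\D_i=\emptyset$ or $H_i$ has no cycle.

\begin{proof}
Let $X$ validate the system and refute a rule. Take a filtration $f:X\to F$ for that rule which also satisfies CDC for the set $F$. Apply Lemma~\ref{lem:edges} with $E$ the set of edges on no cycle. By Lemma~\ref{lem:truth}, the resulting frame $G$ refutes the rule.

Suppose that $h:G\surj_{\D_i}H_i$. We show that $hf':X\surj_{\D_i}H_i$, which is impossible. Let $u=f'(x)$, and let $h(u)$ see a point of $D\in\D_i$. Then $u$ sees some $v\in h^{-1}(D)$. If $(u,v)$ lies on no cycle, then $x$ sees a preimage of $v$ by \eqref{eq:acyclic}. Otherwise $(h(u),h(v))$ lies on a cycle, so $R[h(u)]\subseteq D$. Since $f(x)=g(u)$ has a successor, so does $x$, and $hf'$ maps it into $D$.
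\end{proof}

It is asked in \cite[Section 4.1]{Tak} whether all union-splittings over a stable rule system have the fmp. This fails already for one Jankov rule of a two-element frame.

\begin{proposition}
Let $H$ be the poset in which $a$ sees $b$ and there are no other points. The splitting $\RS_\K+\rho(H,\mathcal P(H))$ lacks the fmp.
\end{proposition}

\begin{proof}
Consider the rule
\[\Dia q,\quad q\to\Box q,\quad p\to(\Dia p\land\neg q)\ \big/\ \neg p .\]
Suppose that a finite frame refutes it. Let $A$ be the set of points from which a $p$-point is reachable. Then $A\ne\emptyset$, each point of $A$ sees a point of $A$, and no point outside $A$ does. Every point sees a $q$-point, and $q$-points lie outside $A$. So sending $A$ to $a$ and the rest to $b$ is a p-morphism onto $H$. Hence all finite frames of the system validate the rule.

Let $X$ be the one-point compactification, with limit $\infty$, of the discrete set $\{o,u\}\cup\{x_n,y_n:n\in\omega\}$. Every point sees $o$. The remaining edges are
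\[uRu,\qquad \infty R\infty,\qquad x_0Ru,\qquad x_{n+1}Rx_n,\qquad y_{n+1}Ry_n .\]
This is a modal space. It refutes the rule with $p$ true only at $u$ and $q$ true only at $o$.

Suppose that $A$ is the preimage of $a$ under a p-morphism from $X$ onto $H$. Then $A$ is a nonempty proper clopen set closed under predecessors, and each of its points sees a point of $A$. Thus $o\notin A$, and inductively $y_n\notin A$ for all $n$. It follows that $\infty\notin A$, so $A$ is finite. Being closed under predecessors, $A$ contains neither $u$ nor any $x_n$. Hence $A=\emptyset$, a contradiction. So $X$ validates the system.
\end{proof}

\subsection{Stable logics}

In (T2) the logic is \emph{strictly stable}, meaning that its s.i.\ algebras are closed under finite stable subalgebras. By filtration, the finite s.i.\ algebras of such a logic generate its variety, so the logic is stable. The axioms added in (T2) are equivalent to formulas of the form $\Box^n\bot\to\psi$. The next theorem therefore contains (T2).

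\begin{theorem}\label{thm:stable}
Let $L$ be a stable logic. For all numbers $n_i$ and formulas $\psi_i$, the logic $L'=L+\{\Box^{n_i}\bot\to\psi_i:i\in I\}$ has the fmp.
\end{theorem}

\begin{proof}
Let $\mathcal K$ be a class closed under stable subalgebras that generates the variety of $L$. Let $\mathcal U$ be the class of algebras whose finite stable subalgebras all lie in $\mathcal K$. It is defined by rules $\rho(F,\emptyset)$, so it is universal. It contains $\mathcal K$, and by filtration it validates $L$. By J\'onsson's Lemma, every s.i.\ $L$-algebra is a homomorphic image of a member of $\mathcal U$.

Let $\phi\notin L'$. Lift a refuting valuation from an s.i.\ $L'$-algebra to a member of $\mathcal U$, and pass to the subalgebra generated by the values of the variables of $\phi$. Dually, we obtain a finitely generated space $Z$ whose finite stable images validate $L$, with a closed upset $X$ that validates $L'$ and refutes $\phi$.

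Let $M=4^n$, where $n$ is the number of subformulas of $\neg\phi$. The points of $Z$ satisfying $\Box^M\bot$ form a clopen upset. This upset is finite, because $\K+\Box^M\bot$ is locally tabular. Add a loop at each of its points outside $X$, and call the resulting modal space $Z'$. The upset $X$ is unchanged, so $Z'$ refutes $\phi$. Moreover, every point satisfying $\Box^M\bot$ in $Z'$ belongs to $X$.

Take a filtration $f:Z'\to F$ for $\phi$ with $|F|\le M$. Apply Lemma~\ref{lem:edges} with $E$ the set of edges on no cycle. The frame $G$ refutes $\phi$. It is a stable image of $Z$, so it validates $L$.

Suppose that $u\in G$ satisfies $\Box^{n_i}\bot$, and let $f'(z)=u$. By \eqref{eq:acyclic}, all edges in $\up u$ are exact and are mapped into $E$. An $E$-walk has no repeated point, so $u$ satisfies $\Box^M\bot$. Hence so does $z$, and $z\in X$. Since $f'$ restricts to a p-morphism from $\up z$ onto $\up u$, the axiom $\Box^{n_i}\bot\to\psi_i$ holds at $u$ under every valuation. Thus $G\models L'$.
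\end{proof}

\subsection{Pre-transitive logics}

Result (T3) is the case of the next theorem in which there are no cyclic points.

\begin{theorem}\label{thm:pre}
Let $m\ge1$ and let $L$ be $\Km$-stable. For $i\in I$, let $H_i$ be a finite rooted $\Km$-frame whose cyclic points all lie in final clusters, and let $\{w\}\in\D_i$ for every cyclic $w\in H_i$. Then $L'=L+\{\gamma^m(H_i,\D_i):i\in I\}$ has the fmp.
\end{theorem}

\begin{proof}
Let $\phi\notin L'$ be refuted in the dual $X$ of a finitely generated s.i.\ $L'$-algebra. Apply Lemma~\ref{lem:top}, with $\lambda$ recording the values of the generators. Points with the same image under $\pi$ satisfy the same formulas and so are equal. Hence $T$ is a finite clopen upset that meets every cone.

Take a filtration $f:X\to F$ for $\phi$ onto a $\Km$-frame, including $X\setminus T$ and the singletons of points of $T$ among the sets $U_j$. Let $E$ consist of the edges $(w,w')$ such that no walk from $w$ to $w'$ contains a cyclic point, endpoints included. Apply Lemma~\ref{lem:edges}. Then $G$ refutes $\phi$. By the choice of the $U_j$, the set $f'(T)$ is an upset of exact points, and it meets every cone of $G$.

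We check that $G$ is a $\Km$-frame. Consider a walk $u_0,\dots,u_{m+1}$. If all its edges are mapped into $E$, it lifts to $X$, and $u_0Ru_{m+1}$ follows by stability. Otherwise $(g(u_0),g(u_{m+1}))$ is an edge outside $E$, and Lemma~\ref{lem:edges}(2) applies. By Fact~\ref{fact:stable}, $G\models L$.

Suppose that $h:\up u_0\surj_{\D_i}H_i$, and let $(u,v)$ be an edge in $\up u_0$. We prove two claims.

\emph{If $h(v)$ is not cyclic, then $(u,v)$ is exact.} It suffices to show that $(g(u),g(v))\in E$. If not, some walk from $g(u)$ to $g(v)$ meets a cycle. Prolong its two halves along the cycle until their lengths are $1$ modulo $m$. This shows that $g(u)$ sees a point of the cycle and that a point of the cycle sees $g(v)$. These two edges and the edges of the cycle lie outside $E$, so they lift to $G$. Thus $v$ is reachable from a cyclic point of $\up u_0$. Then $h(v)$ is reachable from a cyclic point of $H_i$, and so is cyclic, a contradiction.

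\emph{If $h(v)$ is cyclic, there is an exact edge $(u,v')$ with $h(v')=h(v)$.} Take a walk from $v$ into $f'(T)$. Its image stays in the final cluster of $h(v)$. Extend the image to a closed walk of length divisible by $m$, and lift the extension using CDC for the singletons of that cluster. We reach a point $v'\in f'(T)$ with $h(v')=h(v)$, and $uRv'$ holds because $R^{km+1}\subseteq R$.

Let $f'(x)=u_0$. The two claims show that $hf'$ satisfies CDC for $\D_i$ on $\up x$. To see that it is onto, let $w\in H_i$, and take a walk from $u_0$ to a preimage of $w$. By the first claim, it lifts from $x$ as long as its image has no cyclic point. If the image does meet a cyclic point, then by the second claim the first such point is in $hf'(\up x)$. That point lies in the cluster of $w$, and CDC for singletons gives the whole cluster. Thus $\up x\surj_{\D_i}H_i$, which contradicts $X\models L'$.
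\end{proof}

\subsection{Transitive logics}

We come to the main theorem.

\begin{theorem}\label{thm:main}
Let $L$ be a $\Kf$-stable logic and $r\ge0$. For $i\in I$, let $H_i$ be a finite rooted $r$-anchored transitive frame, and let $\D_i$ be admissible. Then
\[L'=L+\{\gamma(H_i,\D_i):i\in I\}\]
has the fmp.
\end{theorem}

\begin{proof}
We may assume that $r\ge1$. Let $\phi\notin L'$ be refuted in the dual $X$ of an s.i.\ $L'$-algebra. Apply Lemma~\ref{lem:main} to a filtration for $\phi$ onto a transitive frame. The resulting frame $G$ refutes $\phi$ by Lemma~\ref{lem:truth}, and validates $L$ by Fact~\ref{fact:stable}.

Suppose that $h:\up u\surj_{\D_i}H_i$ for some $u\in G$. We claim that for every $v\in\up u$ there is a point $v'\in\up v$ that is exact for $f'$ and has $h(v')=h(v)$. Put $w=h(v)$. There are three cases.
\begin{itemize}
\item The point $w$ is irreflexive. Then so is $v$, and we take $v'=v$.
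\item $R[w]=\{w\}$. Take $v'$ in a final cluster of $\up v$. Then $h(v')=w$ and $v'\in A_1(G)\subseteq A_r(G)$.
\item The point $w$ is reflexive and $R[w]\neq\{w\}$. Then $w\in N(H_i)\cap A_r(H_i)$ and $\{w\}\in\D_i$. Let $C$ be the cluster of $w$, and choose a point of $\up v$ that is maximal in $h^{-1}(C)$. By CDC it sees some $v'$ with $h(v')=w$, and $v'$ is again maximal in $h^{-1}(C)$. Since $\D_i$ is admissible, Lemma~\ref{lem:pullback} applies with $N=N(H_i)$ and gives $v'\in A_r(G)$.
\end{itemize}
In each case $v'$ is exact by Lemma~\ref{lem:main}(1), which proves the claim.

Choose $x$ with $f'(x)=u$, and consider the stable map $hf':\up x\to H_i$. Every exact point of $\up u$ belongs to $f'(\up x)$, so this map is onto by the claim. Suppose that $y\in\up x$ and that $hf'(y)$ sees a point of $D\in\D_i$. Then $f'(y)$ sees some $v\in h^{-1}(D)$, and hence sees the exact point $v'$. So $y$ sees a preimage of $v'$, which $hf'$ maps into $D$. Thus $\up x\surj_{\D_i}H_i$, contradicting $X\models L'$. Therefore $G\models L'$.
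\end{proof}

The \emph{degree of Kripke incompleteness} of $L'$ in $\NExt L$ is the number of logics in $\NExt L$ with the same Kripke frames as $L'$. The argument for the next corollary is Blok's \cite{Blok}.

\begin{corollary}\label{cor:degree}
Let $L$ be $\Kf$-stable, and let $H_i$ $(i\in I)$ be finite rooted $r$-anchored $L$-frames. The union-splitting $L'=L+\{J(H_i):i\in I\}$ has degree of Kripke incompleteness 1 in $\NExt L$.
\end{corollary}

\begin{proof}
Let $L''\supseteq L$ have the same frames as $L'$. By the fmp of $L'$ we have $L''\subseteq L'$. If $J(H_i)\notin L''$, then $H_i\models L''$ by Fact~\ref{fact:criteria}, although $H_i\not\models L'$. Hence $L'\subseteq L''$.
\end{proof}

\begin{example}
For $n\ge3$, let $P_n$ be the familiar poset with a root, $n$ middle points and $n$ maximal points, in which the $j$-th middle point sees all maximal points but the $j$-th. It is $2$-anchored.

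No cone of $P_k$ maps p-morphically onto $P_n$ when $k\neq n$. Indeed, the cone would have to be $P_k$ with $k>n$, and two maximal points would be identified. A middle point omitting one of them would go to the root, but it sees no preimage of a middle point.

So the logics $\Sf+\{J(P_n):n\in I\}$ are distinct for distinct sets $I$. They are valid on all finite chains, so they have infinite depth. By Corollary~\ref{cor:degree}, all of them have degree 1 in $\NExt\Sf$.
\end{example}

\subsection{The converse}

For $n\ge1$, let $K_n$ be the transitive frame with an irreflexive root, $n$ pairwise unrelated irreflexive middle points, and one reflexive point seen by all points. By Example~\ref{ex:anchored}, $K_n$ is $1$-anchored and $\emptyset$ is admissible for it.

Call $v$ a \emph{direct successor} of $u$ if $uRv$ but not $uR^2v$. A transitive frame refutes $\gamma(K_n,\emptyset)$ iff some point $u$ has $n$ direct successors and at least one further successor. Indeed, given such a point, send $u$ to the root, the $n$ direct successors to the middle points, and the rest of $\up u$ to the top. Conversely, under a stable surjection from $\up u$ onto $K_n$, only $u$ goes to the root, so all preimages of middle points are direct successors of $u$.

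\begin{theorem}\label{thm:converse}
For a finite rooted transitive frame $F$, the following are equivalent:
\begin{enumerate}
\item $F$ is anchored;
\item $L'+\gamma(F,\D)$ has the fmp for every admissible $\D$ and every logic $L'$ as in Theorem~\ref{thm:main};
\item $\Kf+\gamma(K_n,\emptyset)+\gamma(F,\D)$ has the fmp for every admissible $\D$ and every $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ is Theorem~\ref{thm:main}, and $(2)\Rightarrow(3)$ is a special case of (2). For $(3)\Rightarrow(1)$, suppose that $F$ is not anchored. Let $\D$ consist of the singletons of all points that are reflexive or anchored. This set is admissible. Write $Q$ for the relation of $F$ and $A$ for its set of anchored points.

Let $t$ be maximal among the reflexive points outside $A$. Its cluster is $\{t\}$; put $U=Q[t]\setminus\{t\}$. Since $t\notin A$, some $a\in U$ has $Q[a]\cap A=Q[t]\cap A$. Choose $a$ maximal with this property. Then $a\in A$ by the definition of anchoring, so $a\in Q[t]\cap A\subseteq Q[a]$, and $a$ is reflexive. By the maximality of $t$, all reflexive points of $U$ are anchored. Hence
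\begin{equation}\label{eq:anchor}
\text{every point of $U$ that is reflexive or anchored belongs to $Q[a]$.}
\end{equation}
Let $Z$ be the set of points of $U$ not seen by any point of $U$. Put $k=|F|$ and $n=k+|Z|+1$.

\emph{An infinite frame of the logic.} Obtain $X$ from $F$ by deleting the loop at $t$ and adding irreflexive points $b_1,\dots,b_k$ and $c_0,c_1,\dots$, with the following edges:
\begin{itemize}
\item every $w\in F$ with $wQt$, including $t$, sees all new points;
\item every new point sees all of $Q[a]$;
\item $c_j$ sees $c_i$ for $i<j$.
\end{itemize}
Then $X$ is a transitive Kripke frame without infinite strictly ascending chains. The direct successors of $t$ are the $b_j$ and the points of $Z$. Every other point has at most $k$ direct successors. Hence $X\models\gamma(K_n,\emptyset)$.

Suppose that $h:\up x\surj_\D F$, and let $w\in F$ be reflexive. A maximal point of $h^{-1}(w)$ sees a point of $h^{-1}(w)$ by CDC, and is therefore reflexive. So $X$ has at least as many reflexive points as $F$. In fact it has one fewer. Hence $X\models\gamma(F,\D)$.

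\emph{A formula satisfied in $X$.} Let $W$ be the finite frame obtained from $X$ by merging the $c_j$ into one reflexive point $c$. Fix a root $w_0$ of $F$. Let $\chi$ be the conjunction of $p_{w_0}$ and $\Box^{\le1}\theta$, where $\theta$ says that:
\begin{itemize}
\item exactly one of the variables $p_w$ $(w\in W)$ holds;
\item $p_w\to\neg\Dia p_v$ for each non-edge $(w,v)$ of $W$;
\item $p_w\to\Dia p_v$ for each edge $(w,v)\neq(c,c)$ of $W$.
\end{itemize}
The formula $\chi$ is satisfied in $X$ at $w_0$. It remains to show that no finite frame of the logic satisfies it.

\emph{Finite frames.} Suppose that $\chi$ is satisfied at a root of a finite transitive frame $G$ that validates $\gamma(K_n,\emptyset)$. The valuation defines a stable surjection $\ell:G\to W$ for which all edges except possibly $(c,c)$ are exact. We call $\ell(u)$ the label of $u$.

Every point $u$ labelled $t$ sees a reflexive point labelled $c$. To see this, note that $u$ has a successor with each label in $Z\cup\{b_1,\dots,b_k\}$, and that these successors are direct, since $\ell$ is stable. If all successors labelled $c$ were irreflexive, one of them would be seen by none of the others, and it would be direct too. Then $u$ would have $n$ direct successors and a further successor labelled $a$, which is impossible.

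Define $h:G\to F$ by
\[
h(u)=\begin{cases}
\ell(u)&\text{if }\ell(u)\in F,\\
t&\text{if $\ell(u)=c$ and $u$ sees a reflexive point labelled $c$},\\
a&\text{otherwise.}
\end{cases}
\]
This map is onto. To check stability, let $uRv$. If both labels are in $F$, use the stability of $\ell$. If only $\ell(u)$ is in $F$, then $\ell(u)Qt$, so $h(u)$ sees both $t$ and $a$. If $u$ falls under the second clause, then $h(v)\in\{t\}\cup Q[a]$. If $u$ falls under the third clause, then $v$ does not fall under the second, and $h(v)\in Q[a]$.

To check CDC, let $h(u)Qw$ with $\{w\}\in\D$. If $h(u)=w=t$, then $u$ sees a reflexive point labelled $c$, and $h$ maps that point to $t$. In all other cases $(\ell(u),w)$ is an edge of $W$; for $\ell(u)\notin F$ this uses \eqref{eq:anchor}. That edge is exact, so $u$ sees a point labelled $w$. Thus $h:G\surj_\D F$, and $G$ refutes $\gamma(F,\D)$.
\end{proof}

For reflexive frames, the criterion can be stated with Jankov formulas alone and one fixed four-element frame.

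\begin{corollary}\label{cor:reflexive}
Let $F$ be a finite rooted reflexive transitive frame. The union-splitting $\Kf+J(K_2)+J(F)$ has the fmp iff no one-point cluster of $F$ has exactly one immediate successor cluster. When this condition holds, $J(F)$ can be added to every logic of Theorem~\ref{thm:main} without loss of the fmp.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:reflexive}, the condition says that $F$ is anchored. If it holds, apply Theorem~\ref{thm:main}.

If it fails, follow the preceding proof. Now $\D$ contains all singletons, so $\gamma(F,\D)$ is equivalent to $J(F)$. Also $Z=\emptyset$, and the points of $F\setminus\{t\}$ have no direct successors in $X$. So we may take $k=1$ and $n=2$. The frame $X$ validates $J(K_2)$ because it validates $\gamma(K_2,\emptyset)$. Every point of $G$ has a successor, so the map onto $K_2$ described before Theorem~\ref{thm:converse} is a p-morphism. Hence it is enough to assume $G\models J(K_2)$.
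\end{proof}

Finally, for infinitely many axioms the bound $r$ has to be uniform. This follows from a standard observation about L\"ob's formula.

\begin{proposition}\label{prop:bound}
Let $F_n$ $(n\ge0)$ consist of a reflexive root that sees an irreflexive transitive chain of $n$ points. Each $F_n$ is anchored, but $\Kf+\{J(F_n):n\ge0\}$ lacks the fmp.
\end{proposition}

\begin{proof}
The frame $F_n$ is $(n+1)$-anchored. Suppose that a finite transitive frame has a reflexive point, and take a maximal one. Its cone maps p-morphically onto some $F_n$: send its cluster to the root, and identify the other points according to the length of the longest walk from them. So all finite frames of the logic are irreflexive, and validate L\"ob's formula.

Now put a reflexive root below the infinite chain $c_0,c_1,\dots$ of Section~3.2. This Kripke frame refutes L\"ob's formula. The $c_j$ are distinguished by variable-free formulas, so the whole frame has no finite p-morphic image. Its other cones are finite and irreflexive, and so are their p-morphic images. Hence it validates every $J(F_n)$.
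\end{proof}

\section{Conclusions and future work}\label{sec:conclusion}

Over $\Kf$, being anchored is the exact replacement for finite height in the sense of Theorem~\ref{thm:converse}. Among the classes of frames that contain the $K_n$, the anchored frames form the largest one whose stable canonical formulas, with admissible closed domains, can be added in finite numbers to all $\Kf$-stable logics without loss of the fmp. Infinite families can be added when they are anchored by a common stage.

Two questions are not settled here. First, our converse for Jankov formulas is stated only for reflexive frames. For a non-anchored frame with irreflexive points, the proof of Theorem~\ref{thm:converse} may use a smaller set of closed domains, and we do not know exactly when the Jankov formula itself can be added. Second, Theorems~\ref{thm:rules} and~\ref{thm:pre} have no matching converse. It would be interesting to find the analogue of anchoring for $\Km$ with $m>1$.

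\end{document}
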